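# Donsker theorems for stabilizing random measures, with no rate of stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose proved that the finite-dimensional distributions of a stabilizing random measure converge to those of white noise, with no assumption on the decay of correlations. We prove that if the stabilization holds in total variation, then the convergence is uniform over every universal Donsker class of test functions, again with no rate. For classes of functions of the mark, this condition on the class is also necessary. We also show that the binomial version of Penrose's theorem does not need strong stabilization. Applications include functional central limit theorems for the edge lengths of the minimal spanning tree, for percolation cluster counts, and for Betti curves. All of them hold through the percolation threshold.

## 1. Introduction

### Known results

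Penrose [P05, Theorems 2.1–2.4] proved multivariate central limit theorems (CLTs) for random set functions driven by lattice, Poisson or binomial input. He assumes that the effect of changing one site, or adding one point, converges as the window grows. No rate is required, so the theorems cover critical percolation and the minimal spanning tree (MST).

The conclusions are finite-dimensional, including the one for the empirical process of MST edge lengths. The binomial theorems assume *strong* stabilization, meaning insensitivity to arbitrary distant changes, and are said there to "really require" it.

The strongest related results known to us are the following.

* Trinh [T] lowered the continuum moment assumption to order $p>2$ and treated non-uniform densities. His binomial theorem still assumes strong stabilization.
* Lachièze-Rey, Peccati and Yang [LPY] gave quantitative multivariate CLTs, including for the MST. General test functions are treated in [BY, P07] under tail bounds on the radius of stabilization. These results are finite-dimensional.
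* Krebs and Polonik [KP] gave finite-dimensional CLTs for persistent Betti numbers at all radii.
* Functional CLTs for such percolation-sensitive quantities have been proved under restrictions that suppress long-range dependence: bounded features [BCHS], cylindrical windows [KH], or, for Gaussian fields, decay assumptions on component sizes [HL].

### What is new

1. **Uniform convergence** (Theorems 1 and 3). We prove convergence in $\ell^\infty(\mathcal F)$ for every universal Donsker class $\mathcal F$, with no rate of stabilization. The limit may be indexed jointly by position and by a mark such as edge length.
2. **Binomial input without strong stabilization** (Theorem 2). This holds for the uniform CLT, and also for Penrose's original, possibly non-additive, set functions.
3. **Functional CLTs through criticality** (Section 7). In particular, the empirical process of MST edge lengths converges in the supremum norm in every dimension $d\ge2$.

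As a minor further gain, the moment assumptions are reduced to uniform square integrability. We do not treat rates of convergence, non-uniform densities, or two-parameter persistent Betti numbers.

The main tool is an inequality of Ivanisvili, van Handel and Volberg [IHV], found in their solution of Enflo's problem. We use it to compare the process with the sum of its increments multiplied by *independent* random signs. Empirical process theory applies to that sum even though the increments are dependent.

## 2. Main results

### Conventions

Measures are finite signed measures on standard Borel spaces. We write $|\mu|$ for the variation measure and $\|\mu\|$ for the total variation norm; for a real number, $\|\cdot\|$ is the absolute value. Put $\mu(f)=\int f\,d\mu$ and $\|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\mu(f)|$.

A *class* is a countable set of measurable functions with values in $[-1,1]$. Adding pointwise limits of sequences to a class does not change $\|\cdot\|_{\mathcal F}$ on measures. Our limit theorems therefore extend to, for example, the indicators of all closed boxes, balls or half-lines.

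A class is *universal Donsker* if, for every probability measure $P$, the empirical process of an i.i.d. sample from $P$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight limit. Weak convergence is understood as in [VW]. We say that $Z_t$ satisfies the *uniform CLT with covariance $\Sigma$* if its covariances converge to $\Sigma$ and it converges weakly in $\ell^\infty(\mathcal F)$ to a tight centred Gaussian process with covariance $\Sigma$.

Fix a bounded Borel set $B\subset\mathbb R^d$ with null boundary and volume $|B|>0$. We consider two kinds of input.

**Lattice input.** Let $X=(X_x)_{x\in\mathbb Z^d}$ be i.i.d., with an independent copy $X'$. Let $I_t$ be the set of sites within a fixed distance $\rho\ge\sqrt d$ of $tB$, and let $dx$ denote counting measure on it. A functional $H_t$ is a measurable function of $(X_x)_{x\in I_t}$. Put
$$\Delta_xH_t=H_t(X)-H_t(X^x),$$
where $X^x$ is $X$ with $X_x$ replaced by $X'_x$. Let $\mathcal B_x$ be generated by the $X_y$ with $y\preceq x$ lexicographically.

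**Poisson input.** Let $\mathcal P$ be a Poisson process of unit intensity; other intensities reduce to this by scaling. Let $I_t=tB$, with Lebesgue measure $dx$. A functional $H_t$ is a measurable function of $\mathcal P_t=\mathcal P\cap tB$. Put
$$\Delta_xH_t=H_t(\mathcal P_t\cup\{x\})-H_t(\mathcal P_t).$$
Let $\mathcal B_x$ be generated by the points with first coordinate less than $x_1$. Points may carry i.i.d. marks. In that case the added point has an independent mark, which is included in $\mathcal B_x$.

A *stationary field* $(\Delta_x)$ is given by a function $\Delta_0$ of $(X,X_0')$, or of $\mathcal P$ and the added mark. We obtain $\Delta_x$ by applying this function to the input seen from $x$. If its values are measures on $\mathbb R^d\times S$, we also translate the result by $x$. Finally, put
$$\langle U,V\rangle=E\big[E(U\mid\mathcal B_0)\,E(V\mid\mathcal B_0)\big].$$

For $f$ on $\mathbb R^d\times S$, define $f^v(y,s)=f(v,s)$ and
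$$f_t(x,s)=f(x/t,s)\quad\text{(Poisson)},\qquad f_t(x,s)=\int_{[0,1)^d}f((x+u)/t,s)\,du\quad\text{(lattice)}.$$
The averaging on the lattice is the usual convention for set-indexed partial sums.

**Theorem 1.** *Consider either kind of input.*

*(a) Let $H_t$ take values in the measures on $\mathbb R^d\times S$. Assume:*

* *(S) For some stationary field, $\|\Delta_xH_t-\Delta_x\|\to0$ in probability whenever $\operatorname{dist}(x,(tB)^c)\to\infty$.*
* *(M) The variables $\|\Delta_xH_t\|^2$, for $t\ge1$ and $x\in I_t$, are uniformly integrable.*

*Then, for every universal Donsker class $\mathcal F$ on $\mathbb R^d\times S$, the process*
$$Z_t(f)=t^{-d/2}\big(H_t(f_t)-EH_t(f_t)\big)$$
*satisfies the uniform CLT with covariance*
$$\Sigma(f,g)=\int_B\langle\Delta_0(f^v),\Delta_0(g^v)\rangle\,dv.$$

*(b) Let $A_1,\dots,A_k\subset B$ have null boundaries, and let $H^1_t,\dots,H^k_t$ be real functionals satisfying (M). Assume that there are real stationary fields $\Delta^i$ such that, in probability,*
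$$\Delta_xH^i_t-\Delta^i_x\to0\quad\text{whenever }\operatorname{dist}(x,(tA_i)^c)\to\infty,$$
$$\Delta_xH^i_t\to0\quad\text{whenever }\operatorname{dist}(x,(t(B\setminus A_i))^c)\to\infty.$$
*(Take $\Delta^i=0$ if $|A_i|=0$.) Then $t^{-d/2}(H^i_t-EH^i_t)_{i\le k}$ converges, together with its covariances, to the centred normal law with covariance $|A_i\cap A_j|\langle\Delta^i_0,\Delta^j_0\rangle$.*

When $S$ is a single point, the limit in (a) is white noise on $B$. Part (b) contains Theorems 2.1 and 2.2 of [P05].

**Theorem 2.** *Take the Poisson case of Theorem 1(a) or (b). Let $t_n^d|B|=n+O(\sqrt n)$, and let $\mathcal U_m$ consist of the first $m$ points of an i.i.d. uniform sequence in $t_nB$. Assume that for all large $n$*
$$E\|H_{t_n}(\mathcal U_{m+1})-H_{t_n}(\mathcal U_m)\|^2\le C,\qquad n\le m\le n+\sqrt n. \tag{1}$$
*Then the same conclusion holds for $H_{t_n}(\mathcal U_n)$, centred at its own mean, with the covariance reduced by $a\otimes a/|B|$. Here $a(f)=\int_BE\Delta_0(f^v)\,dv$ in case (a), and $a(i)=|A_i|\,E\Delta^i_0$ in case (b).*

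Penrose's moment and growth assumptions imply (1), and they imply (M) by his Lemma 5.1. Hence his Theorems 2.3 and 2.4 hold with weak stabilization in place of strong stabilization.

### Sharpness

* **The class.** Give the points marks of law $P$, and let $H_t$ be the marked point process itself. For functions of the mark alone, the conclusion of Theorem 2 says that $\mathcal F$ is $P$-Donsker. So such a class works for all $H_t$ if and only if it is universal Donsker.
* **The moments.** Bounded second moments cannot replace (M). Let the $X_x$ be uniform on $[0,1]$ and put $H_t=t^{d/2}\sum_{x\in I_t}1\{X_x\le t^{-d}\}\delta_x$. Then (S) holds, but the normalized total mass has a centred Poisson limit.
* **The norm.** Hypotheses on each test function separately do not suffice. Let $X_x=(\xi_{x,k})_{k\ge1}$ consist of independent signs, and put $H_t=\sum_{x\in I_t}\sum_{k\le t}\xi_{x,k}\delta_{(x,k)}$. For the VC class of functions $1\{s=k\}$, each coordinate has increments that are local and bounded by 2. But the limit is an i.i.d. normal sequence, which is unbounded.

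## 3. A general theorem without stationarity

For a real or measure-valued random array $\zeta=(\zeta_{t,x})_{t\ge1,\,x\in I_t}$, define a seminorm by
$$[\zeta]^2=\limsup_{t\to\infty}t^{-d}\int_{I_t}E\|\zeta_{t,x}\|^2\,dx .$$
Call $\zeta$ *local* if, for some fixed $m$, each $\zeta_{t,x}$ depends only on the input (including $X'$) in $x+[-m,m]^d$. Call it *quasi-local* if $\inf[\zeta-\zeta']=0$, the infimum being over local arrays $\zeta'$. Write $\Delta H$ for the array $(\Delta_xH_t)$.

For a finite partition $\pi$ of $\mathcal F$, let $\mathcal F_\pi$ be the set of differences $f-g$ with $f,g$ in the same cell. Let
$$J(\delta)=\int_0^\delta\sup_Q\sqrt{\log D(u,\mathcal F,L^2(Q))}\,du,$$
where $D$ is the packing number and $Q$ ranges over probability measures. VC classes of sets have $J(1)<\infty$, and classes with $J(1)<\infty$ are universal Donsker [VW, Theorems 2.6.4 and 2.5.2].

**Theorem 3.** *Consider either kind of input. Let $H_t$ take values in the measures on a space $T$, let $\mathcal F$ be a class on $T$, and put $Z_t=t^{-d/2}(H_t-EH_t)$. Assume:*

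* *(U) $[(\|\Delta H\|-K)_+]\to0$ as $K\to\infty$.*
* *(L) $\Delta H(f)$ is quasi-local for each $f\in\mathcal F$.*
* *(C) The covariances of $Z_t$ on $\mathcal F$ converge to some $\Sigma$.*

*Then the finite-dimensional distributions of $Z_t$ converge to centred normal laws with covariance $\Sigma$. Assume also one of the following.*

* *(I) $\mathcal F$ is universal Donsker, the measure-valued array $\Delta H$ is quasi-local, and for some probability measure $P$,*
$$\lim_{c\to\infty}\limsup_{t\to\infty}\|(\alpha_t-cP)_+\|=0,\qquad\text{where }\alpha_t=t^{-d}\int_{I_t}E|\Delta_xH_t|\,dx.$$
* *(II) $J(1)<\infty$, and for each $\varepsilon>0$ there is a finite partition of $\mathcal F$ with the following property. For each cell $j$, the oscillation of $f\mapsto\Delta_xH_t(f)$ on that cell is at most $\zeta^j_{t,x}$, where $\zeta^j$ is quasi-local and $[\zeta^j]\le\varepsilon$.*

*Then*
$$\inf_\pi\limsup_{t\to\infty}E\|Z_t\|_{\mathcal F_\pi}=0, \tag{2}$$
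*and $Z_t$ satisfies the uniform CLT.*

Finite-dimensional convergence and (2) together give weak convergence to a tight limit [VW, Theorems 1.5.4 and 1.5.6]. So only these two assertions need proof.

## 4. Three lemmas

Below, the $\epsilon_i$ are independent uniform signs, independent of everything else, and $\mathcal G$ is a countable, uniformly bounded set of measurable functions. Say that $\mathcal G$ has *type 2 with constant $\tau$* if, for all deterministic measures $\mu_1,\dots,\mu_n$,
$$E\Big\|\sum_i\epsilon_i\mu_i\Big\|_{\mathcal G}\le\tau\Big(\sum_i\|\mu_i\|^2\Big)^{1/2}.$$

**Lemma 1 (nonlinear symmetrization).** *Let $H$ be a measure-valued function of independent $X_1,\dots,X_n$, whose resampling increments $\Delta_i$ satisfy $E\|\Delta_i\|^2<\infty$. Let $\mathcal G$ have type 2 with constant $\tau$. Put*
$$R=E\Big\|\sum_i\epsilon_i\Delta_i\Big\|_{\mathcal G},\qquad V=\tau\Big(\sum_iE\|\Delta_i\|^2\Big)^{1/2}.$$
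*Then $E\|H-EH\|_{\mathcal G}\le5\sqrt{RV}\le 5V$.*

*Proof.* Telescoping gives $E\|H(X)-H(X')\|^2<\infty$, so $E\|H\|^2<\infty$ by Fubini's theorem. We first derive the inequality of [IHV] in a form suited to product spaces.

For $b\in\{0,1\}^n$, let $X^b$ have coordinates $X'_i$ where $b_i=1$ and $X_i$ elsewhere. Let $\Delta^b_i=H(X^b)-H(X^{b\oplus i})$, where $b\oplus i$ is $b$ with bit $i$ flipped. Then $\Delta_i^b=(2b_i-1)\partial_i$. Here $\partial_i$ is the value of $H(X^b)$ at $b_i=1$ minus its value at $b_i=0$, and it does not depend on $b_i$.

Let the $b_i$ be i.i.d. Bernoulli$(u)$, and put $q=2u(1-u)$. Since $E[(b_i-u)(2b_i-1)]=q$,
$$\frac d{du}E_bH(X^b)=\sum_iE_b\partial_i=\frac1q\,E_b\sum_i(b_i-u)\Delta^b_i .$$
The integral of the left side over $[0,1]$ is $H(X')-H(X)$. For fixed $b$, exchanging $X_i$ and $X_i'$ wherever $b_i=1$ shows that $(\Delta_i^b)_i$ has the same joint law as $(\Delta_i)_i$. Hence
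$$E\|H-EH\|_{\mathcal G}\le E\|H(X')-H(X)\|_{\mathcal G}\le\int_0^1E\Big\|\sum_i(b_i-u)\Delta_i\Big\|_{\mathcal G}\frac{du}q .$$

By Jensen's inequality we may replace $b_i-u$ by $b_i-b_i'$, where $b'$ is an independent copy of $b$. This difference has the law of $\epsilon_i\eta_i$, with $\eta_i$ Bernoulli$(q)$. Deleting terms from a sum with independent signs cannot increase its expected norm, so $E\|\sum\epsilon_i\eta_i\Delta_i\|_{\mathcal G}\le R$. By type 2, this expectation is also at most $\sqrt q\,V$. Taking the geometric mean of the two bounds gives
$$E\|H-EH\|_{\mathcal G}\le\sqrt{RV}\int_0^1(2u(1-u))^{-3/4}\,du\le5\sqrt{RV}.$$
Finally, $R\le V$ by type 2. ∎

For a positive measure $\alpha$, put
$$\Phi_{\mathcal G}(\alpha)=E\Big\|\sum_j\epsilon_j\delta_{y_j}\Big\|_{\mathcal G},$$
where $(y_j)$ is a Poisson process of intensity $\alpha$. By superposition and Jensen's inequality, $\Phi_{\mathcal G}$ is subadditive and increasing.

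Part (a) of the next lemma is a form of Le Cam's Poissonization inequality, and part (c) is due to Zinn [Z].

**Lemma 2.** *(a) If $\mu_i$ are independent random measures with $\|\mu_i\|\le K$, where $K\ge1$, then*
$$E\Big\|\sum_i\epsilon_i\mu_i\Big\|_{\mathcal G}\le2K\,\Phi_{\mathcal G}\Big(\sum_iE|\mu_i|\Big).$$

*(b) If $\mathcal F$ is universal Donsker and $P$ is a probability measure, then $\Phi_{\mathcal F}(sP)=O(\sqrt s)$ and*
$$\inf_\pi\limsup_{s\to\infty}s^{-1/2}\Phi_{\mathcal F_\pi}(sP)=0.$$

*(c) Every universal Donsker class has type 2.*

*Proof.* If $\|\mu\|\le w$, then
$$\mu=w\,E[\sigma(Y)\delta_Y]. \tag{3}$$
Here $\sigma=d\mu/d|\mu|=\pm1$, and $Y$ has law $|\mu|/w$, completed by a cemetery point at which $\delta_Y=0$.

(a) Conditionally on the $\mu_i$, draw independent $Y_i$ as in (3), with $w=K$. By Jensen's inequality and the symmetry of the signs, the left side is at most $KE\|\sum\epsilon_i\delta_{Y_i}\|_{\mathcal G}$.

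Take i.i.d. copies $(\epsilon_{ij},Y_{ij})_{j\ge1}$ of $(\epsilon_i,Y_i)$, and independent Poisson$(1)$ variables $N_i$. The sum $\sum_i\sum_{j\le N_i}\epsilon_{ij}\delta_{Y_{ij}}$ has expected norm $\Phi_{\mathcal G}(K^{-1}\sum E|\mu_i|)$. Its conditional mean given $(\epsilon_{i1},Y_{i1})_i$ is $(1-e^{-1})\sum\epsilon_{i1}\delta_{Y_{i1}}$. Jensen's inequality gives (a).

(b) Let $r_k(\mathcal G)=E\|\sum_{i\le k}\epsilon_i\delta_{Y_i}\|_{\mathcal G}$, with $Y_i$ i.i.d. of law $P$. A bounded $P$-Donsker class is totally bounded in $L^2(P)$ and satisfies
$$\lim_{\delta\to0}\limsup_{k\to\infty}k^{-1/2}r_k\big(\{f-g:\|f-g\|_{L^2(P)}<\delta\}\big)=0$$
[VW, Corollary 2.3.12 and Lemma 2.3.6]. Consequently $r_k(\mathcal F)=O(\sqrt k)$ as well. Now average over a Poisson$(s)$ value of $k$.

(c) We claim that $E\|\sum_{i\le n}\epsilon_i\delta_{y_i}\|_{\mathcal F}\le\tau_0\sqrt n$ for some $\tau_0$, all $n$, and all points $y_i$. Otherwise, for each $k$ there are $n_k$ points, with empirical distribution $P_k$, for which this expectation exceeds $4^k\sqrt{n_k}$. Put $P=\sum_{k\ge1}2^{-k}P_k$. By (a) and (b),
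$$4^k\sqrt{n_k}\le2\Phi_{\mathcal F}(n_kP_k)\le2\Phi_{\mathcal F}(2^kn_kP)\le C2^{k/2}\sqrt{n_k},$$
which is impossible for large $k$.

Now repeat $y_i$ exactly $k_iM$ times and let $M\to\infty$. The classical CLT gives
$$E\Big\|\sum g_iw_i\delta_{y_i}\Big\|_{\mathcal F}\le\tau_0\Big(\sum w_i^2\Big)^{1/2}$$
for independent standard normal $g_i$ and $w_i=\sqrt{k_i}$. By homogeneity and continuity this holds for all $w_i\ge0$. By Jensen's inequality, replacing $g_i$ by $\epsilon_i$ costs at most a factor $\sqrt{\pi/2}$. Finally, apply (3) with $w_i=\|\mu_i\|$. ∎

**Lemma 3.** *The Poisson case of Theorem 3 follows from the lattice case.*

*Proof.* Let $Q_z=z+[0,1)^d$. Represent $\mathcal P\cap Q_z$ as the first $N_z$ terms of an i.i.d. uniform sequence $Y_{z,1},Y_{z,2},\dots$ in $Q_z$, where $N_z$ is Poisson$(1)$. These data, translated by $-z$, form the lattice variable $X_z$.

For a Poisson array $\zeta$, extended by zero outside $tB$, define
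$$\zeta^\sharp_z=\sum_{0\le j<N_z}\zeta^{(j)}.$$
Here $\zeta^{(j)}$ is $\zeta$ evaluated at the point $Y_{z,j+1}$ and the configuration $(\mathcal P\setminus Q_z)\cup\{Y_{z,1},\dots,Y_{z,j}\}$. Define $\zeta^\flat_z$ in the same way with $X_z'$ in place of $X_z$. By telescoping, the lattice increment at $z$ is $(\Delta H)^\sharp_z-(\Delta H)^\flat_z$.

Let $p_j=e^{-1}/j!$ and $a_j^2=E\|\zeta^{(j)}\|^2$. For $j\le k$ we have
$$P(N_z>k)\le2p_k\le2\sqrt{p_jp_k/(k-j)!}\,.$$
The $\zeta^{(j)}$ are independent of $N_z$, and $\sum_i(i!)^{-1/2}<\infty$. Therefore
$$E\|\zeta^\sharp_z\|^2\le\sum_{j,k}P(N_z>j\vee k)\,a_ja_k\le C\sum_jp_ja_j^2=C\int_{Q_z}E\|\zeta_x\|^2dx.$$
In the same way, as measures,
$$E|\zeta^\sharp_z|\le\sum_jP(N_z>j)\,E|\zeta^{(j)}|\le2\int_{Q_z}E|\zeta_x|\,dx .$$

The maps $\sharp$ and $\flat$ are linear and preserve locality and order. So (L), (I) and (II) pass to the lattice increments. For (U), put $\zeta=(\|\Delta H\|-K)_+$. The lattice increment has norm at most $K(N_z+N_z')+\zeta^\sharp_z+\zeta^\flat_z$, which gives (U). ∎

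## 5. Proof of Theorem 3

By Lemma 3 we may assume lattice input. By (U), $[\Delta H]<\infty$.

Let $E_m$ act on the entry at $x$ of an array by integrating out all variables outside $x+[-m,m]^d$. It is a contraction for $[\,\cdot\,]$, and it fixes any given local array when $m$ is large. Hence $[\zeta-E_m\zeta]\to0$ for every quasi-local $\zeta$ with $[\zeta]<\infty$.

### Finite-dimensional convergence

We approximate by independent blocks, as in [T]. By the Cramér–Wold device it suffices to consider a linear combination $F=F_t$ of the $H_t(f)$.

Partition $\mathbb Z^d$ into cubes $Q$ of side $L$. Put $F_Q=E(F\mid X_Q)-EF$ and $\hat F=\sum_QF_Q$. For $x\in Q$ we have $\Delta_x\hat F=E(\Delta_xF\mid X_Q,X'_x)$. The Efron–Stein inequality gives
$$\operatorname{Var}(F-\hat F)\le\tfrac12\sum_Q\sum_{x\in Q}E\big(\Delta_xF-E(\Delta_xF\mid X_Q,X'_x)\big)^2.$$
If the sites of $x+[-m,m]^d$ all lie in $Q$, the summand is at most $E(\Delta_xF-E_m\Delta_xF)^2$. There are $O(mt^d/L)$ other sites in $I_t$, and each contributes at most $2K^2+2E(|\Delta_xF|-K)_+^2$. Letting $t\to\infty$, then $L\to\infty$, then $m,K\to\infty$, we obtain
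$$\lim_{L\to\infty}\limsup_{t\to\infty}t^{-d}\operatorname{Var}(F-\hat F)=0. \tag{4}$$

Fix $L$. The $F_Q$ are independent and centred. Resample the sites of $Q$ one at a time. This writes $F_Q$ as a conditional expectation of a sum of $L^d$ terms, distributed respectively as $\Delta_xF$, $x\in Q$. So, once $\varepsilon t^{d/2}\ge2L^dK$,
$$\sum_QE\big[F_Q^2;\,|F_Q|>\varepsilon t^{d/2}\big]\le4\sum_QE(|F_Q|-L^dK)_+^2\le4L^d\sum_xE(|\Delta_xF|-K)_+^2.$$
By (U), Lindeberg's condition holds. Thus, for real $u$,
$$E\exp(iut^{-d/2}\hat F)-\exp\big(-\tfrac12u^2t^{-d}\operatorname{Var}\hat F\big)\to0.$$
Together with (4) and (C), this proves the CLT for $F$.

### Reduction of (2)

By Lemma 2(c), $\mathcal F$ has type 2 with some constant $\tau$. So every $\mathcal F_\pi$ has type 2 with constant $2\tau$. Write $D_x=\Delta_xH_t$. By Lemma 1 it suffices to prove
$$\inf_\pi\limsup_{t\to\infty}R_t(\pi)=0,\qquad R_t(\pi)=t^{-d/2}E\Big\|\sum_{x\in I_t}\epsilon_xD_x\Big\|_{\mathcal F_\pi}. \tag{5}$$

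### Proof of (5) under (I)

Fix $\varepsilon>0$, and put
$$\mu_x=E_m\big(D_x\min(1,K/\|D_x\|)\big).$$
Then $\|\mu_x\|\le K$ and $E|\mu_x|\le E|D_x|$. Choose $m$ and $K\ge1$ so large that
$$[D-\mu]\le[D-E_mD]+[(\|D\|-K)_+]\le\varepsilon.$$
By type 2, replacing $D$ by $\mu$ changes $\limsup_tR_t(\pi)$ by at most $2\tau\varepsilon$.

Within each residue class of sites modulo $2m+1$, the $\mu_x$ are independent. Apply Lemma 2(a) to each residue class, and put $C_1=2K(2m+1)^d$. For every $c>0$,
$$E\Big\|\sum_x\epsilon_x\mu_x\Big\|_{\mathcal F_\pi}\le C_1\Phi_{\mathcal F_\pi}(t^d\alpha_t)\le C_1\Phi_{\mathcal F_\pi}(ct^dP)+2C_1\tau\,t^{d/2}\|(\alpha_t-cP)_+\|^{1/2}.$$
The last step uses subadditivity and type 2.

Choose $c$ so that the second term is eventually at most $\varepsilon t^{d/2}$. Then, by Lemma 2(b), choose $\pi$ so that the first term is too. This gives $\limsup_tR_t(\pi)\le(2\tau+2)\varepsilon$.

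### Proof of (5) under (II)

Fix $\varepsilon>0$, and take the partition $\pi$ and the arrays $\zeta^j$ from (II). Put
$$W^2=t^{-d}\sum_x\|D_x\|^2,\qquad\sigma^2=\sup_{h\in\mathcal F_\pi}t^{-d}\sum_xD_x(h)^2.$$

We first bound $\sigma$. The oscillation of $D_x$ on cell $j$ is at most $(\zeta_x^j\wedge2K)+2(\|D_x\|-K)_+$. The array $(\zeta^j\wedge2K)^2$ can be approximated in $[\,\cdot\,]$ by bounded local arrays. For a bounded local array, the normalized sum $t^{-d}\sum_x$ has variance $O(t^{-d})$. Hence $t^{-d}\sum_x(\zeta^j_x\wedge2K)^2$ differs from its mean by $o(1)$ in $L^1$. There are finitely many cells, so
$$\limsup_tE\sigma\le\varepsilon+2[(\|D\|-K)_+].$$
Letting $K\to\infty$ gives $\limsup_tE\sigma\le\varepsilon$.

Now condition on $(D_x)$, and assume $W>0$, since otherwise the sum in (5) vanishes. The process $f\mapsto t^{-d/2}\sum\epsilon_xD_x(f)$ is sub-Gaussian for the pseudometric $e$ given by
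$$e(f,g)^2=t^{-d}\sum_xD_x(f-g)^2\le W^2\,Q\big((f-g)^2\big).$$
Here $Q=t^{-d}W^{-2}\sum_x\|D_x\|\,|D_x|$ is a probability measure, and the inequality is Cauchy–Schwarz. By Dudley's entropy bound [VW, Corollary 2.2.8] and the concavity of $J$,
$$t^{-d/2}E_\epsilon\Big\|\sum_x\epsilon_xD_x\Big\|_{\mathcal F_\pi}\le CWJ(\sigma/W)\le CJ(\varepsilon)(W+\sigma/\varepsilon).$$
Thus $\limsup_tR_t(\pi)\le CJ(\varepsilon)([D]+1)$, which tends to $0$ with $\varepsilon$. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

In case (a), apply Theorem 3(I) to the rescaled measure $f\mapsto H_t(f_t)$. Rescaling does not increase total variation. In case (b), apply the finite-dimensional part of Theorem 3 to $\sum_iH^i_t\delta_i$. In both cases (M) gives (U).

**Step 1: quasi-locality.** By Fatou's lemma, $E\|\Delta_0\|^2<\infty$. By (S) and (M), $E\|\Delta_xH_t-\Delta_x\|^2\to0$ uniformly over those $x$ with $\operatorname{dist}(x,(tB)^c)>\sqrt t$. The remaining part of $I_t$ has measure $o(t^d)$, since $B$ has null boundary. Hence
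$$[\Delta H-\Delta]=0. \tag{6}$$
Choose one pair $(t,x)$ for which $E\|\Delta_xH_t-\Delta_x\|^2$ is small. The translates of this single increment form a local array close to $\Delta$. So $\Delta H$ is quasi-local.

In case (b), the same argument gives $[\Delta H^i-1_{tA_i}\Delta^i]=0$ and quasi-locality.

**Step 2: covariances.** For square-integrable real functionals $F,F'$,
$$\operatorname{Cov}(F,F')=\int_{I_t}E\big[E(\Delta_xF\mid\mathcal B_x)\,E(\Delta_xF'\mid\mathcal B_x)\big]\,dx. \tag{7}$$
On the lattice this is orthogonality of martingale differences. For Poisson input it is the covariance identity of Last and Penrose [LP, Theorem 1.5]. With Step 1 and stationarity, (7) gives the covariance in (b), and so proves (b).

For (a), let $x_t(v)=tv$ for Poisson input and $x_t(v)=\lfloor tv\rfloor$ on the lattice. Put $f_{t,v}(y,s)=f_t(x_t(v)+y,s)$. By (6), (7) and stationarity,
$$\operatorname{Cov}(Z_t(f),Z_t(g))=\int_B\langle\Delta_0(f_{t,v}),\Delta_0(g_{t,v})\rangle\,dv+o(1).$$
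Let $\omega$ be the finite measure $E[\|\Delta_0\|\,|\Delta_0|]$. By Cauchy–Schwarz,
$$\int_BE\,\Delta_0(f_{t,v}-f^v)^2\,dv\le\int\!\!\int_B|f_t(x_t(v)+y,s)-f(v,s)|^2\,dv\;\omega(dy,ds).$$
For each $(y,s)$ the inner integral tends to zero. For Poisson input this is continuity of translation in $L^2_{\rm loc}$; on the lattice it is the Lebesgue differentiation theorem. Dominated convergence gives (C), with the stated $\Sigma$.

**Step 3: domination.** Let $\beta=E|\Delta_0|$, and let $\nu$ be its marginal on $S$. By (6), up to a measure of vanishing norm, $\alpha_t$ is at most the measure
$$\alpha'_t(f)=t^{-d}\int_{I_t}\int f_t(x+y,s)\,\beta(dy,ds)\,dx.$$
Replacing $I_t$ by all of $\mathbb Z^d$ or $\mathbb R^d$ gives exactly $\mathrm{Leb}\otimes\nu$. So $\alpha'_t\le\mathrm{Leb}\otimes\nu$.

Let $B'$ be a ball containing the unit neighbourhood of $B$. Since $\beta$ is finite, the mass of $\alpha_t'$ outside $B'\times S$ tends to zero. So (I) holds with $P$ proportional to $\mathrm{Leb}|_{B'}\otimes\nu$, or with any $P$ if $\nu=0$. ∎

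### Proof of Theorem 2

We condition the Poisson count to lie in a short window that still has positive limiting probability. This is in the spirit of conditional limit theorems proved by equicontinuity [S].

Write $t=t_n$. Let $Y_m$ be $H_t(\mathcal U_m)$, viewed as a measure as in the preceding proof. Let $N$ be an independent Poisson variable of mean $t^d|B|$, so that $\mathcal U_N$ has the law of $\mathcal P_t$. Put
$$Z_n=t^{-d/2}(Y_N-EY_N),\qquad V_n=t^{-d/2}(Y_n-EY_N),\qquad\xi_n=t^{-d/2}(N-EN).$$
Passing to a subsequence, we may assume that $t^{-d/2}(n-EN)\to b$.

The add-one cost of $N$ is 1. By Theorem 3 and Step 2, the finite-dimensional distributions of $(Z_n,\xi_n)$ converge to those of a centred Gaussian pair $(G,\xi)$ with
$$\operatorname{Var}\xi=|B|,\qquad\operatorname{Cov}(G(f),\xi)=a(f).$$
The process $G^\circ=G-a\xi/|B|$ is independent of $\xi$ and has the asserted covariance. Since the variances converge, each sequence $Z_n(f)^2$ is uniformly integrable.

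For small $\varepsilon>0$, let $\Omega_n=\{0\le N-n\le\varepsilon t^{d/2}\}$. Its probability tends to some $p_\varepsilon>0$. Conditioning on $\Omega_n$ does not change the law of $V_n$. By (1) and Minkowski's inequality,
$$E\big(\|Z_n-V_n\|^2\mid\Omega_n\big)\le C\varepsilon^2. \tag{8}$$

Given $\Omega_n$, the finite-dimensional distributions of $Z_n$ converge to those of $G^\circ+a\xi_\varepsilon/|B|$, where $b\le\xi_\varepsilon\le b+\varepsilon$. First and second moments converge too, by uniform integrability. Letting $\varepsilon\to0$ in (8) shows that $V_n$ converges in the same sense to $G^\circ+ab/|B|$. Hence $V_n-EV_n$ converges in this sense to $G^\circ$, which does not depend on the subsequence.

Finally, (8) gives
$$\limsup_nE\|V_n-EV_n\|_{\mathcal F_\pi}\le2\limsup_nE\|V_n\|_{\mathcal F_\pi}\le\frac2{p_\varepsilon}\limsup_nE\|Z_n\|_{\mathcal F_\pi}+4\sqrt C\,\varepsilon .$$
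Choose $\varepsilon$ first and then $\pi$. This shows that (2) passes from $Z_n$ to $V_n-EV_n$. ∎

**Remark.** In the setting of Theorem 3, suppose that each $H_t(f)$ satisfies the hypotheses of Theorem 1(b). Then Steps 1 and 2 give (L) and (C). For Poisson input, if (U), (II) and (1) also hold, the proof just given yields the binomial uniform CLT.

## 7. Applications

Throughout, $d\ge2$. A tight Gaussian limit has paths that are continuous for its $L^2$ pseudometric [VW, Example 1.5.10]. So to prove path continuity it suffices to check continuity in $L^2$.

### 7.1 Edge lengths

**Corollary 4.** *Let $\Gamma$ be the Euclidean MST, the $k$-nearest neighbour graph, or, for convex $B$, the on-line nearest neighbour graph. Then Theorems 1(a) and 2 apply to*
$$H_t(\mathcal X)=\tfrac12\sum_{x\in\mathcal X}\ \sum_{y:\,xy\in\Gamma(\mathcal X)}\delta_{(x,|x-y|)}.$$
*In particular, let $N_s$ be the number of edges of length at most $s$. For Poisson or binomial input, $t^{-d/2}(N_s-EN_s)_{s\ge0}$ converges weakly in the supremum norm on $[0,\infty)$ to a continuous Gaussian process.*

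*Proof.* We use two facts from the proofs of [P05, Theorems 3.3, 3.4 and 3.6].

First, the sets of edges added and deleted when a point is inserted into $\mathcal P$ are unaffected by changes outside a ball of almost surely finite radius. This gives (S).

Second, vertex degrees are bounded by a constant in the first two graphs. In the on-line graph, the degree of a point inserted into $\mathcal U_m$ has uniformly bounded fourth moment for $m/(t^d|B|)\in[\frac12,\frac32]$ [P05, Lemma 3.4]. The Poisson count leaves this range with exponentially small probability, and the degree is always at most $m$.

In all three graphs the added edges are incident to the new point, and no more edges are deleted than added. So $\|\Delta_xH_t\|$ is at most twice the degree of $x$. This gives (M) and (1).

The functions $1_{[0,s]}$ of the edge length form a VC class. For each fixed $s$, almost surely no two points of $\mathcal P\cup\{0\}$ are at distance $s$. By the formula for $\Sigma$, the limit is continuous in $L^2$. ∎

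Lemma 1 also gives a distribution-free bound. For the MST on any $n$ independent points of $\mathbb R^d$ with densities,
$$E\sup_s|N_s-EN_s|\le C_d\sqrt n.$$

### 7.2 Percolation

Let the $X_x$ be uniform on $[0,1]$, and call $x$ open at level $p$ if $X_x\le p$. Clusters are taken within $tB\cap\mathbb Z^d$.

**Corollary 5.** *(a) Fix $p\in(0,1)$, possibly $p=p_c$. Let $H_t$ be the sum, over all clusters, of the uniform probability measure on the cluster. Then $Z_t$ converges to white noise uniformly over every universal Donsker class on $\mathbb R^d$.*

*(b) Fix $A\subset B$ with null boundary, and let $\kappa_t(p)$ be the number of clusters at level $p$ that meet $tA$. Then $t^{-d/2}(\kappa_t-E\kappa_t)$ converges weakly in the supremum norm on $[0,1]$ to a continuous Gaussian process.*

*Proof.* We use the fact that, for each fixed $p$, there is almost surely at most one infinite cluster [BK]. This remains true when a given site is closed.

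(a) We have $\|\Delta_xH_t\|\le2d+1$, so (M) holds. Close the origin and consider the adjacent clusters in $\mathbb Z^d$. If all are finite, the effect of opening the origin is the same in all sufficiently large windows.

Otherwise exactly one is infinite. In large windows, the neighbours of the origin that belong to it lie in a single cluster $C_*$, whose size tends to infinity. Opening the origin adds a fixed finite set to $C_*$. This changes the uniform measure on $C_*$ by $o(1)$ in total variation, and removes the measures of the adjacent finite clusters. So (S) holds.

(b) Write $\kappa_t(p)=H_t([0,p])$ for a measure $H_t$ on $[0,1]$. Then
$$\Delta_x\kappa_t(p)=\big(1\{X_x\le p\}-1\{X'_x\le p\}\big)\,c_x(p),$$
where $c_x(p)$ is the effect of opening $x$. With $x$ closed, $c_x(p)$ is determined by which neighbours of $x$ are open, which pairs of them are connected, and which are connected to $tA$. These are boundedly many events, each increasing in $p$. Hence $\|\Delta_xH_t\|\le C_d$, and (U) holds.

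For fixed $p$, the hypotheses of Theorem 1(b) hold by [P05, Theorem 3.1]; they are trivial for $p\in\{0,1\}$. By the Remark, it remains to check (II).

Fix $p$ and $\varepsilon>0$. Let $\mathcal E_x$ be the following event: with $x$ closed, two distinct level-$p$ clusters of the cube $x+[-m,m]^d$ are adjacent to $x$ and reach the boundary of the cube. By uniqueness, $P(\mathcal E_x)<\varepsilon^2$ for large $m$. Choose an open interval $V\ni p$ so short that, with probability at least $1-\varepsilon^2$, neither $X'_x$ nor any $X_y$ in the cube lies in $V$.

For all but $o(t^d)$ sites, the cube lies in $tA$ or in $t(B\setminus A)$. Off $\mathcal E_x$, in the first case $c_x(p)$ is one minus the number of clusters of the cube adjacent to $x$. In the second case it is zero. So at these sites $\Delta_x\kappa_t$ is constant on $V$, outside a local event of probability at most $2\varepsilon^2$.

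The oscillation on $V$ is therefore bounded by a local array of seminorm $O(\varepsilon)$. Covering $[0,1]$ by finitely many such intervals gives (II). The same bound and (7) give $L^2$ continuity of the limit. ∎

### 7.3 Betti curves

Let $\beta_k(r)$ be the $k$th Betti number, over a field, of the Čech or Vietoris–Rips complex of radius $r$. A functional is *strongly stabilizing* if its add-one cost at the origin is unaffected by changes to $\mathcal P$ outside a ball of almost surely finite radius.

**Corollary 6.** *Suppose that $\beta_0(r),\dots,\beta_k(r)$ are strongly stabilizing for each fixed $r>0$. Then, for Poisson or binomial input and every $r_*<\infty$, the process $t^{-d/2}(\beta_k(r)-E\beta_k(r))$ converges weakly in the supremum norm on $[0,r_*]$ to a continuous Gaussian process.*

*For the Čech complex, the hypothesis holds if $k=0$ or $d\le3$.*

The strong stabilization theorem of [KP, Section 3] states this hypothesis for all $d$ and all $k\le d-1$, for both complexes over $\mathbb F_2$. The proof below does not use that theorem.

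*Proof.* Let $s_j(r)$ be the number of $j$-simplices and $z_j(r)$ the dimension of the space of $j$-cycles. Then $z_0=s_0$ and
$$\beta_j=z_j+z_{j+1}-s_{j+1}.$$
Hence $z_0,\dots,z_{k+1}$ are strongly stabilizing.

The add-one cost $\Delta_xz_j(r)$ is the dimension of the space of $j$-chains on the simplices containing $x$ whose boundary is also the boundary of a chain avoiding $x$. It is therefore nondecreasing in $r$, and it lies between $0$ and $\Delta_xs_j(r)$.

Put $F=z_k+z_{k+1}+s_{k+1}$. The variation of $\Delta_x\beta_k$ on any interval is at most the increase of $\Delta_xF$ on it. Also $\Delta_xF(r_*)\le3(1+M_x)^{k+1}$, where $M_x$ is the number of points within distance $2r_*$ of $x$. So (U) and (1) hold for the measure on $[0,r_*]$ with distribution function $\beta_k$. For each fixed $r$, the hypotheses of Theorem 1(b) hold with $A_i=B$. By the Remark, it remains to check (II).

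Let $\Lambda(r)$ be the limiting add-one cost of $F(r)$. It has all moments, uniformly on bounded intervals. We claim that $\gamma(r)=E\Lambda(r)$ is continuous. At $r=0$ this holds because the added point is isolated with probability tending to one.

For $r>0$, scaling shows that $\Lambda(r')$ has the law of $\Lambda(r)$ at intensity $(r'/r)^d$. As $r'\to r$, the two Poisson processes can be coupled to agree on any fixed ball with probability tending to one. Strong stabilization and the moment bound then give $\gamma(r')\to\gamma(r)$.

For a partition $0=r_0<\dots<r_L=r_*$, take $\zeta^j=\Delta F(r_j)-\Delta F(r_{j-1})$. By Step 1 of Section 6 these arrays are quasi-local. By Cauchy–Schwarz,
$$[\zeta^j]^2=|B|\,E(\Lambda(r_j)-\Lambda(r_{j-1}))^2\le C\big(\gamma(r_j)-\gamma(r_{j-1})\big)^{1/2}.$$
This gives (II) and, by (7), $L^2$ continuity of the limit.

It remains to verify the hypothesis in the stated Čech cases. By the nerve theorem and Alexander duality, $\beta_0$ counts the components of the union of balls, and $\beta_{d-1}+1$ counts the components of its complement. For $\mathcal P$, each of these two sets has almost surely at most one unbounded component [MR]. The same holds for $\mathcal P\cup\{0\}$, by stationarity and because adding a uniform point of the unit cube gives an absolutely continuous law.

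Let $O$ be the open ball of radius $2r$ about the origin. Each of the four sets just considered meets $O$ in finitely many connected pieces. By uniqueness, there is a finite ball such that any two pieces are either joined by a path inside it, or one of them lies in a bounded component contained in it. So the number of components meeting $O$ is unaffected by sufficiently distant changes. Components not meeting $O$ are unaffected by the added point. Thus $\beta_0$ and $\beta_{d-1}$ are strongly stabilizing.

For $d=3$ we have $\beta_1=\beta_0+\beta_2-\chi$, and the Euler characteristic $\chi$ has a local add-one cost. Finally, $\beta_j=0$ for $j\ge d$. ∎
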